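# Stochastic variational inequalities and the total variation flow with linear multiplicative noise of unbounded variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all noises $W=\sum_k\sigma_k\beta_k$ for which the Dirichlet problem for $dX=\operatorname{div}(\nabla X/|\nabla X|)\,dt+X\,dW$ on an arbitrary open set $\mathcal O\subset\mathbb R^N$ is well posed in $L^1(\mathcal O)$. Solutions are defined in the manner of Perron, through one-sided stochastic variational inequalities. The necessary and sufficient condition is that, up to a null set, $\mathcal O$ be a countable union of sets of locally finite perimeter on each of which the variance $\mu=\sum_k\sigma_k^2$ is integrable. In particular, every $L^2(\mathcal O)$-valued Wiener process is allowed. This extends the existence and uniqueness theorem of Barbu and Röckner beyond bounded variance, where their $L^2$ estimates are shown to fail.

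**Keywords:** total variation flow, stochastic variational inequality, multiplicative noise, obstacle problem, sets of finite perimeter.

## 1. Introduction

The subject of this paper is the stochastic total variation flow
$$
\begin{aligned}
&dX=\operatorname{div}[\operatorname{sgn}(\nabla X)]\,dt+X\,dW\quad\text{in }(0,\infty)\times\mathcal O,\\
&X=0\ \text{ on }(0,\infty)\times\partial\mathcal O,\qquad X(0)=x,
\end{aligned}\tag{1.1}
$$
on an open set $\mathcal O\subset\mathbb R^N$, $N\ge1$. The noise and its variance are
$$
W(t)=\sum_{k\ge1}\sigma_k\beta_k(t),\qquad \mu=\sum_{k\ge1}\sigma_k^2:\mathcal O\to[0,\infty].
$$
The $\beta_k$ are independent Brownian motions on a stochastic basis satisfying the usual conditions. The functions $\sigma_k:\mathcal O\to\mathbb R$ are only assumed measurable, so the series for $W$ may be formal. We write $\sigma=(\sigma_k)$.

Barbu, Da Prato and Röckner [4] formulated (1.1) as a stochastic variational inequality (SVI). Barbu and Röckner [5, Theorem 3.2] then proved existence for $x\in L^2(\mathcal O)$, uniqueness among solutions with a moment of order $2+\delta$, and Lipschitz dependence on $x$ in $L^2$. They assume that $\mathcal O$ is bounded, smooth and convex, that $\sigma_k\in C^2(\overline{\mathcal O})\cap H^1_0(\mathcal O)$, and that
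$$
\text{(H1)}\ \ \sum_k|\sigma_k|_\infty^2<\infty,\qquad\qquad\text{(H2)}\ \ \sum_k|\nabla\sigma_k|_\infty<\infty .
$$

Gess and Tölle [11, 12] allowed more general noise coefficients that are Lipschitz on $L^2$. In [12] they obtained SVI solutions for every convex potential, and uniqueness for the Neumann problem on convex domains when the noise preserves $H^1$. The abstract theory of [6] needs no convexity of the domain, but assumes that $\mu$ and $e^{\pm W}$ are multipliers of $L^2$. Baňas and Ondreját [3] constructed martingale solutions for coefficients of linear growth in $L^2$. Integrable data were treated in [2] for the deterministic flow and in [14] for the stochastic $p$-Laplace equation with $p>1$.

All these results on (1.1) require $u\mapsto u\sigma$ to be bounded on $L^2$, which means $\mu\in L^\infty$. Here we remove that requirement.

* Theorem 3.2 makes no assumption on the domain or the noise. It identifies the data $x\in L^1$ for which a solution in Perron's sense exists, and gives uniqueness and an $L^1$ contraction.
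* Theorem 3.3 treats trace class noise on sets of finite measure. The solution then satisfies a truncated form of the SVI of [5]. This inequality alone determines it if $\mu$ is exponentially integrable or $W$ is $H^1_0$-valued. For bounded $\mu$ we recover the solution and the estimates of [5], and for unbounded $\mu$ those estimates are false.

The rescaling $X=e^WY$ and the regularity estimates of [5] are not available in this setting. Instead we confine the solution between two obstacles. The main new observation, Proposition 5.2, is that the solutions for a nested family of obstacles form a polygonal path in $L^1$ whose length is a supermartingale. This allows us to remove the obstacles without any bound on the noise.

## 2. Preliminaries

Let $|\cdot|_p$ be the norm of $L^p(\mathcal O)$ and $\langle\cdot,\cdot\rangle$ the scalar product of $H=L^2(\mathcal O)$. We use three spaces of processes.

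* $\mathcal C_T$ consists of the adapted elements of $L^2(\Omega;C([0,T];H))$.
* $\mathcal M_T$ consists of the progressively measurable $F\in L^2((0,T)\times\Omega;L^2(\mathcal O;\ell^2))$. Its norm is $\|F\|_T$, and $F\,d\beta=\sum_kF_k\,d\beta_k$.
* $\mathcal X$ consists of the adapted processes on $[0,\infty)$ with right-continuous paths in $L^1(\mathcal O)$, deterministic initial value and locally bounded $\mathbb E|X(t)|_1$. We set $\|X\|_*=\mathbb E\int_0^\infty e^{-t}|X(t)|_1dt$.

For $u\in H$, let $\phi(u)\in[0,\infty]$ be the total variation in $\mathbb R^N$ of the extension of $u$ by zero. On a bounded Lipschitz domain this is the functional of [5]. It is a lower semicontinuous seminorm, and $\phi(u)=\phi(u^+)+\phi(u^-)$ by the coarea formula [1]. Its Moreau–Yosida approximations $\phi_\lambda$ increase to $\phi$ as $\lambda\downarrow0$, and $A_\lambda=\nabla\phi_\lambda$ is Lipschitz with $A_\lambda0=0$.

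Let $\mathcal H$ be the set of $h\in C^2(\mathbb R)$ with $h(0)=h'(0)=0$ and $0\le h''\le1$. We write $h\in\mathcal H_c$ if $h''$ has compact support, and $h\in\mathcal H_c^+$ if in addition $h=0$ on $(-\infty,0]$.

Fix $\kappa\in C_c((0,2))$ with $0\le\kappa\le1$ and $\int\kappa=1$. For $\theta>0$ define $h_\theta\in\mathcal H_c^+$ by $h_\theta''(r)=\kappa(r/\theta)$. Then
$$
|h_\theta'|\le\theta,\qquad r^2h_\theta''(r)\le4\theta^2,\qquad r^+-2\theta\le\theta^{-1}h_\theta(r)\le r^+ .\tag{2.1}
$$
The function $g_\theta(r)=h_\theta(r)+h_\theta(-r)$ lies in $\mathcal H_c$ and satisfies (2.1) with $|r|$ in place of $r^+$.

Suppose that $Y\in\mathcal C_T$ and $dY=f\,dt+F\,d\beta$, with $f\in L^2((0,T)\times\Omega;H)$ and $F\in\mathcal M_T$. Itô's formula, applied at almost every point of $\mathcal O$, shows that
$$
\int_{\mathcal O}h(Y(t))-\int_0^t\Big[\langle f,h'(Y)\rangle+\frac12\int_{\mathcal O}h''(Y)|F|^2\Big]ds\tag{2.2}
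$$
is a martingale for every $h\in\mathcal H$.

The next lemma expresses complete accretivity in the sense of Bénilan and Crandall [8].

**Lemma 2.1.** *Let $u,v\in H$, $h\in\mathcal H$ and $w=h'(u-v)$. Then*
$$
\langle A_\lambda u,w\rangle\ge\phi_\lambda(v+w)-\phi_\lambda(v)\ge\langle A_\lambda v,w\rangle .
$$

**Proof.** Put $R(a,b)=(a-h'(a-b),\,b+h'(a-b))$. For smooth functions on $\mathbb R^N$, the components of $R(u,v)$ have gradients $(1-\gamma)\nabla u+\gamma\nabla v$ and $\gamma\nabla u+(1-\gamma)\nabla v$, where $\gamma=h''(u-v)\in[0,1]$. By mollification and lower semicontinuity, $R$ does not increase $\phi(u)+\phi(v)$.

The map $R$ preserves $a+b$ and acts on $a-b$ by a $1$-Lipschitz function. It is therefore nonexpansive on $H\times H$. Applying it to the minimizers defining $\phi_\lambda(u)$ and $\phi_\lambda(v)$ gives
$$
\phi_\lambda(u-w)+\phi_\lambda(v+w)\le\phi_\lambda(u)+\phi_\lambda(v).
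$$
Both inequalities now follow from the convexity of $\phi_\lambda$. ∎

We shall use two classical results.

**(B)** [9, Théorème 3.6]. Let $\Phi:H\to[0,\infty]$ be convex and lower semicontinuous, let $\Phi(y_0)<\infty$ and let $f\in L^2(0,T;H)$. Then $y'+\partial\Phi(y)\ni f$, $y(0)=y_0$, has a unique solution $y\in W^{1,2}(0,T;H)$, and
$$
\int_0^t|y'|_2^2\,ds+2\Phi(y(t))\le2\Phi(y_0)+\int_0^t|f|_2^2\,ds .
$$
The map $f\mapsto y\in C([0,T];H)$ is continuous.

**(M)** [10, Theorem VI.18]. The limit of an increasing sequence of nonnegative right-continuous supermartingales has almost surely right-continuous paths in $[0,\infty]$.

Section 3 states the results. Section 4 treats the obstacle problem, and Sections 5 and 6 prove the two theorems. Section 7 gives a nonexistence result for distributional solutions. One approximation lemma is proved in the Appendix.

## 3. Definition of solutions and the main results

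Call a measurable set $E\subset\mathcal O$ *admissible* if
$$
1_E\in BV_{\rm loc}(\mathcal O)\qquad\text{and}\qquad\int_E(1+\mu)\,d\xi<\infty .
$$
Finite unions of admissible sets are admissible. Let $\mathcal O_W$ be their essential union, that is, a countable union of admissible sets containing every admissible set up to a null set. A *barrier* is a function $c1_E$ with $c>0$ and $E$ admissible.

A *test process* is a process $Z\in\mathcal C_T$, for some $T$, such that $\mathbb E\int_0^T\phi(Z)\,dt<\infty$ and
$$
dZ=-G\,dt+F\,d\beta,\tag{3.1}
$$
with $F\in\mathcal M_T$ and progressively measurable $G\in L^2((0,T)\times\Omega;H)$. It is *tame* if $|Z|$ is bounded by a barrier.

For $h\in\mathcal H$ and $t\le T$, consider the inequality
$$
\begin{aligned}
&\mathbb E\int_{\mathcal O}h(X(t)-Z(t))+\mathbb E\int_0^t\phi\big(Z+h'(X-Z)\big)ds\le\mathbb E\int_{\mathcal O}h(X(0)-Z(0))\\
&\qquad+\mathbb E\int_0^t\Big[\phi(Z)+\langle G,h'(X-Z)\rangle+\frac12\int_{\mathcal O}h''(X-Z)\,|X\sigma-F|^2\Big]ds,
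\end{aligned}\tag{3.2}
$$
with the convention $0\cdot\infty=0$. Formally, it follows from (1.1), (2.2) and Lemma 2.1. For $h(r)=r^2/2$ and $F=Z\sigma$ it is exactly the SVI of [5]. General $F$ were used in [12], and testing with truncations goes back to [7] and [2].

**Definition 3.1.** A process $U\in\mathcal X$ is a *subsolution* if it is bounded above by a barrier and satisfies (3.2) for all $h\in\mathcal H_c^+$, all tame $Z$ and all $t$. A process $V$ is a *supersolution* if $-V$ is a subsolution.

A process $X\in\mathcal X$ with $X(0)=x$ is a *solution* of (1.1) if there are subsolutions $U_n$ and supersolutions $V_n$ such that
$$
U_n(0)\le x\le V_n(0),\qquad\|U_n-X\|_*+\|V_n-X\|_*\to0 .
$$

For a subsolution, $h'(U-Z)$ and $h''(U-Z)$ vanish unless $Z<U$. This happens only within an admissible set, and $U$ is bounded there. So the right-hand side of (3.2) is finite, whatever the noise.

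**Theorem 3.2.** *Let $\mathcal O$ be any open set, let the $\sigma_k$ be measurable, and let $x\in L^1(\mathcal O)$.*

1. *Equation (1.1) has a solution if and only if $x=0$ a.e. outside $\mathcal O_W$. In particular, it is solvable for all $x\in L^1(\mathcal O)$ if and only if $|\mathcal O\setminus\mathcal O_W|=0$.*
2. *The solution $X$ is unique. It satisfies $U\le X\le V$ for every subsolution $U$ and supersolution $V$ with $U(0)\le x\le V(0)$.*
3. *If $X,X^*$ are solutions with data $x,x^*$, then $|(X-X^*)^+|_1$ is a supermartingale. Hence order is preserved, $\mathbb E|X(t)-X^*(t)|_1\le|x-x^*|_1$, and*
$$
\mathbb E\sup_{t\ge0}|X(t)-X^*(t)|_1^p\le\frac{|x-x^*|_1^p}{1-p},\qquad0<p<1.\tag{3.3}
$$

Suppose now that $|\mathcal O|<\infty$ and $\mu\in L^1(\mathcal O)$. The second condition says precisely that $W$ is an $L^2(\mathcal O)$-valued Wiener process. Then $\mathcal O$ itself is admissible. Call $X\in\mathcal X$ an *entropy solution* if (3.2) holds for all $h\in\mathcal H_c$, all bounded test processes and all $t$.

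**Theorem 3.3.** *Let $|\mathcal O|<\infty$, $\mu\in L^1(\mathcal O)$ and $x\in L^1(\mathcal O)$, and let $X$ be the solution of (1.1).*

1. *$X$ is an entropy solution.*
2. *Assume that*

   **(U)** *for each $\varepsilon>0$ there are $Q\subset\mathcal O$ and $a>0$ with $|Q|+\phi(1_Q)<\varepsilon$ and $\int_{\mathcal O\setminus Q}e^{a\mu}<\infty$.*

   *Then $X$ is the only entropy solution starting at $x$, and its paths are continuous in $L^1$. The same conclusions hold, for all $x$, for a residual set of $\sigma\in L^2(\mathcal O;\ell^2)$.*
3. *If $\mu\in L^\infty$ and $x\in L^2$, then $X\in\mathcal C_T$, and (3.2) holds for all $h\in\mathcal H$ and all test processes. The case $h(r)=r^2/2$ alone characterizes $X$ in $\mathcal C_T$. For $p\ge2$ and $x^*\in L^2$,*
$$
\mathbb E|X(t)|_2^p\le e^{\frac{p(p-1)}2|\mu|_\infty t}|x|_2^p,\qquad\mathbb E\sup_{t\le T}|X-X^*|_2^2\le Ce^{C|\mu|_\infty T}|x-x^*|_2^2,
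$$
*where $C$ is an absolute constant.*
4. *Conversely, suppose that for some $p>1$, $t>0$ and $C<\infty$ one has $\mathbb E|X(t)|_p^p\le C|x|_p^p$ for all bounded $x$. Then $\mu\in L^\infty$.*

By part 3 and the uniqueness theorem of [5], our solution is the one constructed in [5] whenever the hypotheses of that paper hold.

**Remark 3.4.** Here are some examples of $\mathcal O_W$, up to null sets.

(a) If $\mu\in L^1_{\rm loc}(\mathcal O)$, then $\mathcal O_W=\mathcal O$. No growth condition is needed at the boundary or at infinity.

(b) Let $N\ge2$, let $(q_j)$ be dense in $\mathcal O$, and let $\mu=\sum_j|\xi-q_j|^{-N}1_{B(q_j,2^{-j})}$. This $\mu$ is integrable on no open set, yet $\mathcal O_W=\mathcal O$. Indeed, a ball becomes admissible after removing $B(q_j,2^{-n})$ for $j\le n$ and $B(q_j,2^{-j})$ for $j>n$.

(c) Let $(q_j)$ enumerate $\mathbb Q$ and let $\mu=\sum_j2^{-j}|\xi_1-q_j|^{-1}$. Then $\mu\in L^q_{\rm loc}$ for all $q<1$, but $\mathcal O_W=\emptyset$. The reason is that almost every section of an admissible set in the direction $\xi_1$ is essentially a union of intervals.

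(d) Let $\mathcal O=(0,\pi)^N$ and $\sigma_k=\mu_ke_k$, where the $e_k$ are the normalized products of sines. Then $\inf_k\int_Ee_k^2>0$ whenever $|E|>0$. So (1.1) is well posed if $\sum\mu_k^2<\infty$, and otherwise has no solution for any $x\ne0$.

**Remark 3.5.** Condition (U) holds if $e^{a\mu}\in L^1$ for some $a>0$, which is weaker than (H1). It also holds if $W$ is an $H^1_0$-valued Wiener process, which is weaker than (H2). In that case $\sqrt\mu\in H_0^1$, and by the coarea formula one may take $Q=\{\sqrt\mu>s\}$ for a suitable large $s$.

We do not know whether the conclusions of Theorem 3.3(2) hold for every trace class noise. The uniqueness in Theorem 3.2 does not depend on this.

## 4. The obstacle problem associated with (1.1)

A *pair* $\alpha=(\psi,\chi)$ consists of two barriers. Ordered componentwise, the pairs form a directed set. Put
$$
K_\alpha=\{u\in H:-\chi\le u\le\psi\},\qquad P_\alpha u=(u\wedge\psi)\vee(-\chi),\qquad E_\alpha=\{\psi+\chi>0\}.
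$$
Let $\Phi=\phi$ on $K_\alpha$ and $\Phi=\infty$ elsewhere. As $\lambda\downarrow0$, the functionals
$$
\Phi_\lambda(u)=\phi_\lambda(u)+\frac1{2\lambda}|u-P_\alpha u|_2^2
$$
increase to $\Phi$. Their gradients $\nabla\Phi_\lambda(u)=A_\lambda u+\lambda^{-1}(u-P_\alpha u)$ are Lipschitz.

For $F\in\mathcal M_T$, let $S_\lambda(x,F)$ be the solution of
$$
dX_\lambda+\nabla\Phi_\lambda(X_\lambda)\,dt=F\,d\beta,\qquad X_\lambda(0)=x.
$$
By monotonicity and the Burkholder–Davis–Gundy inequality, there is an absolute constant $C$ such that
$$
\mathbb E\sup_{s\le t}|S_\lambda(x,F)-S_\lambda(x',F')|_2^2\le C\big(|x-x'|_2^2+\|F-F'\|_t^2\big).\tag{4.1}
$$

**Lemma 4.1.** *Let $x\in K_\alpha$, and let $F\in\mathcal M_T$ vanish outside $E_\alpha$. As $\lambda\to0$, $S_\lambda(x,F)$ converges in $\mathcal C_T$ to a $K_\alpha$-valued process $S(x,F)$. Moreover, there are test processes $Z_n=y_n+\rho_n$, with coefficients $G_n,F_n$ in (3.1), such that:*

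* *$Z_n\to S(x,F)$ in $\mathcal C_T$ and $F_n\to F$ in $\mathcal M_T$;*
* *$y_n\in K_\alpha$, $G_n\in\partial\Phi(y_n)$ a.e., and $G_n=0$ outside $E_\alpha$;*
* *$|\rho_n|\le n^{-1}1_{E_\alpha}$, $\phi(\rho_n)\le n^{-1}$ and $\mathbb E\int_0^T|\langle G_n,\rho_n\rangle|\,dt\le n^{-1}$.*

*The same holds without obstacles, that is, with $K_\alpha=H$ and $E_\alpha=\mathcal O$.*

The proof is in the Appendix. Estimate (4.1) passes to $S$. Since $G_n\in\partial\Phi(y_n)$, we also have
$$
\langle G_n,w\rangle\le\phi(Z_n+w)-\phi(Z_n)+\frac2n\qquad\text{whenever }y_n+w\in K_\alpha.\tag{4.2}
$$

**Proposition 4.2.** *Let $\alpha=(\psi,\chi)$ be a pair and let $x\in K_\alpha$.*

1. *There is a unique $K_\alpha$-valued process $X$ with $X=S(x,X\sigma)$ on every $[0,T]$. We call it the obstacle solution. The map $\sigma\mapsto X\sigma$ is continuous from $L^2(E_\alpha;\ell^2)$ to $\mathcal M_T$.*
2. *Let $\sigma^n=\sigma1_{\{\mu\le n,\,|\xi|\le n\}}$, and let $Y_{\lambda,n}$ solve*
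$$
dY+A_\lambda Y\,dt+\lambda^{-1}(Y-P_\alpha Y)\,dt=Y\sigma^n\,d\beta,\qquad Y(0)=x.\tag{4.3}
$$
*Then $\lim_{n\to\infty}\lim_{\lambda\to0}Y_{\lambda,n}=X$ in $\mathcal C_T$.*
3. *$X$ satisfies (3.2), also at stopping times $\tau\le T$, in each of the following cases: $h\in\mathcal H$ and $Z$ is $K_\alpha$-valued; or $h\in\mathcal H_c^+$ and $Z\ge-\chi$.*

**Proof.** Write $E=E_\alpha$ and $c=\sup(\psi\vee\chi)$. Suppose that $X=S(x,X\sigma)$ and $X'=S(x,X'\sigma')$. Apply (2.2) to $S_\lambda(x,X\sigma)-S_\lambda(x,X'\sigma')$. The drift term is nonpositive by Lemma 2.1 and the monotonicity of $r\mapsto r-P_\alpha r$. Letting $\lambda\to0$ gives
$$
\mathbb E\int_{\mathcal O}g_\theta(X(t)-X'(t))\le\frac12\mathbb E\int_0^t\!\!\int_Eg_\theta''(X-X')\,|X\sigma-X'\sigma'|^2 .
$$
By (2.1), for every $\theta>0$,
$$
\mathbb E|X(t)-X'(t)|_1\le2\theta|E|+4\theta t\int_E|\sigma|^2+\frac{c^2t}\theta\int_E|\sigma-\sigma'|^2.\tag{4.4}
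$$
Since $|X|,|X'|\le c1_E$, this proves uniqueness and the continuity statement.

For the bounded coefficient $\sigma^n$, estimate (4.1) and the contraction principle give $X_n=S(x,X_n\sigma^n)$. By (4.4), $X_n$ converges in $L^1((0,T)\times\Omega\times E)$ to a $K_\alpha$-valued process $X$. Then $X_n\sigma^n\to X\sigma$ in $\mathcal M_T$ by dominated convergence. Hence $X_n\to S(x,X\sigma)$ in $\mathcal C_T$, which proves existence.

Next, $Y_{\lambda,n}=S_\lambda(x,Y_{\lambda,n}\sigma^n)$. Compare it with $S_\lambda(x,X_n\sigma^n)$, which tends to $X_n$. By (4.1) and Gronwall's lemma, $Y_{\lambda,n}\to X_n$. This proves part 2.

For part 3, apply (2.2) to $X_\lambda-Z$, where $X_\lambda=S_\lambda(x,X\sigma)$. In both cases $(X_\lambda-P_\alpha X_\lambda)\,h'(X_\lambda-Z)\ge0$. By Lemma 2.1,
$$
\langle A_\lambda X_\lambda,h'(X_\lambda-Z)\rangle\ge\phi_\lambda\big(Z+h'(X_\lambda-Z)\big)-\phi(Z).
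$$
Since the $\phi_\lambda$ are continuous and increase to $\phi$, we have $\liminf\phi_\lambda(u_\lambda)\ge\phi(u)$ whenever $u_\lambda\to u$ in $H$. Fatou's lemma now gives (3.2). ∎

**Lemma 4.3.** *Let $X_j,X\in\mathcal X$, and suppose that almost surely $X_j(t)\to X(t)$ in $L^1$ for all $t$. Let $h\in\mathcal H_c$ and let $Z$ be tame. Suppose that $h'(X_j-Z)$ and $h''(X_j-Z)$ vanish outside a fixed admissible set $E$. If each $X_j$ satisfies (3.2) at a stopping time $\tau\le T$, then so does $X$.*

**Proof.** We have $|h'(X_j-Z)|\le C1_E$. Also $|X_j|\le C$ wherever $h''(X_j-Z)\ne0$, so the last integrand in (3.2) is at most $C(\mu1_E+|F|^2)$. Use dominated convergence on the right-hand side, and Fatou's lemma and lower semicontinuity on the left. ∎

## 5. Proof of Theorem 3.2

For $x\in L^1(\mathcal O)$, let $X^\alpha$ be the obstacle solution with datum $P_\alpha x$. Its paths are bounded and continuous in $L^1$, because $|E_\alpha|<\infty$.

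**Lemma 5.1.** *Let $\{0\}=I_0\subset I_1\subset\dots\subset I_m$ be compact intervals, and let $P_j$ be the projection of $\mathbb R$ onto $I_j$. For real numbers $r_0=0,r_1,\dots,r_m$,*
$$
\sum_{j=1}^m|P_jr_j-P_{j-1}r_{j-1}|\le\sum_{j=1}^m|r_j-r_{j-1}|.
$$

**Proof.** Denote the right-hand side by $\ell(r)$, and let $b_j=\max I_j$. Term by term,
$$
\ell(r\wedge b)+\ell(r\vee b)\le\ell(r)+\ell(b).
$$
Since $b$ is nondecreasing and $r_0=b_0=0$, we have $\ell(r\vee b)\ge b_m=\ell(b)$. Thus $\ell(r\wedge b)\le\ell(r)$. Now apply the same argument to $-(r\wedge b)$ and the numbers $-\min I_j$. ∎

**Proposition 5.2.** *Let $\alpha_1\le\dots\le\alpha_m$, and set $X^j=X^{\alpha_j}$ and $X^0=0$. Then*
$$
L_m(t)=\sum_{j=1}^m|X^j(t)-X^{j-1}(t)|_1
$$
*is a continuous supermartingale with $L_m(0)\le|x|_1$. For two data $x,x^*$ and one pair $\alpha$, the process $|(X^\alpha-X^{*\alpha})^+|_1$ is also a supermartingale.*

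**Proof.** Write $P_j=P_{\alpha_j}$ and $P_0=0$. Clearly $L_m(0)=|P_mx|_1\le|x|_1$.

Fix $\lambda$ and $n$. Let $Y^j$ solve (4.3) for the pair $\alpha_j$ and the datum $P_jx$, and let $Y^0=0$. We apply (2.2) with $g_\theta$, divide by $\theta$ and let $\theta\to0$. Because the noise is linear, the Itô correction is at most $2\theta t\int|\sigma^n|^2$, both for $Y^j$ and for differences of the $Y^j$. It therefore disappears in the limit.

For $Y^j$ itself, Lemma 2.1 gives
$$
\mathbb E|Y^j(t)|_1+\frac1\lambda\mathbb E\int_0^t|Y^j-P_jY^j|_1\,ds\le|x|_1.\tag{5.1}
$$
For $\Delta^j=Y^j-Y^{j-1}$, $s\le t$ and $B\in\mathcal F_s$, it gives
$$
\mathbb E\big[1_B\big(|\Delta^j(t)|_1-|\Delta^j(s)|_1\big)\big]\le\frac1\lambda\mathbb E\Big[1_B\int_s^t\big(|P_jY^j-P_{j-1}Y^{j-1}|_1-|\Delta^j|_1\big)dr\Big].
$$
Sum over $j$. By Lemma 5.1, applied at each point of $\mathcal O$, the sum of the right-hand sides is nonpositive. So $\sum_j|\Delta^j|_1$ is a supermartingale.

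Let $\lambda\to0$ and then $n\to\infty$. We have $Y^j\to X^j$ in $L^1((0,T)\times\Omega\times\mathcal O)$. On $E_{\alpha_j}$ this follows from Proposition 4.2(2), and outside $E_{\alpha_j}$ from (5.1). Thus, for $B\in\mathcal F_{s_0}$, we get $\mathbb E[1_BL_m(t)]\le\mathbb E[1_BL_m(s)]$ for almost all $t\ge s\ge s_0$. By continuity it holds for all such $s,t$.

For the last assertion, repeat the argument with $h_\theta$ for two solutions of (4.3) with the same pair. The penalization term is then nonpositive, since $r\mapsto r-P_\alpha r$ is nondecreasing. ∎

**Existence.** Assume that $x=0$ outside $\mathcal O_W$.

*Step 1: increasing sequences of pairs.* Let $\alpha_1\le\alpha_2\le\cdots$ and $L=\sup_mL_m$. Proposition 5.2 and the maximal inequality give
$$
\mathbb EL(t)\le|x|_1,\qquad\mathbb P\big[\sup_tL(t)>r\big]\le|x|_1/r.\tag{5.2}
$$
Hence, almost surely, $X^j(t)$ converges in $L^1(\mathcal O)$ for all $t$. For each $t$ it also converges in $L^1(\Omega\times\mathcal O)$. Call the limit $X(t)$.

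By (M), $L$ is right-continuous, and so is $L-L_m$. Since $|X-X^m|_1\le L-L_m$ and $X^m$ is continuous,
$$
\limsup_{s\downarrow t}|X(s)-X(t)|_1\le2\big(L(t)-L_m(t)\big).
$$
The right-hand side tends to $0$ as $m\to\infty$. Thus $X\in\mathcal X$.

*Step 2: directed families.* For any directed family $\mathcal A$ of pairs, the net $(X^\alpha)_{\alpha\in\mathcal A}$ is Cauchy for $\|\cdot\|_*$. Otherwise there would be $\varepsilon>0$ and an increasing sequence in $\mathcal A$ with $\|X^{\alpha_{j+1}}-X^{\alpha_j}\|_*>\varepsilon$ for all $j$, contradicting (5.2).

Choose an increasing sequence $\alpha_j\in\mathcal A$ such that $X^\alpha$ is within $1/j$ of the limit for all $\alpha\ge\alpha_j$ in $\mathcal A$. By Step 1, the limit has a version in $\mathcal X$. Convergence to this version holds almost surely for all $t$, along $(\alpha_j)$ and along any termwise larger increasing sequence in $\mathcal A$.

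Let $X$ be the limit over all pairs. For a barrier $\psi$, let $U^\psi$ be the limit over the pairs with first component $\psi$. Enlarging the sequences so that the varying barriers tend to infinity on $\mathcal O_W$, we find
$$
X(0)=x,\qquad U^\psi(0)=x\wedge\psi .
$$
Moreover, as $\psi$ increases through the barriers,
$$
\|U^\psi-X\|_*\le\sup_{\chi\ge\psi}\|X^{(\psi,\chi)}-X\|_*\longrightarrow0.
$$

*Step 3: $U^\psi$ is a subsolution.* Clearly $U^\psi\le\psi$. Let $h\in\mathcal H_c^+$ and $|Z|\le\chi_0$ for a barrier $\chi_0$. By Step 2 we may approximate $U^\psi$ by $X^{(\psi,\chi_j)}$ with $\chi_j\ge\chi_0$. These processes satisfy (3.2) by Proposition 4.2(3). They can exceed $Z$ only in the admissible set $\{\psi+\chi_0>0\}$, so Lemma 4.3 applies.

Replacing $x$ by $-x$ and interchanging the two barriers changes $X^\alpha$ into $-X^\alpha$. The same construction therefore provides supersolutions converging to $X$. Hence $X$ is a solution.

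**Uniqueness.** It rests on the following comparison principle.

**Lemma 5.3.** *If $U$ is a subsolution, $V$ is a supersolution and $U(0)\le V(0)$, then $U\le V$.*

**Proof.** Choose an admissible set $E$ and $c>1$ such that $U\le(c-1)1_E$ and $V\ge-(c-1)1_E$. Let $\alpha=(c1_E,c1_E)$ and $y_0=U(0)\vee(-c1_E)$. Then $y_0\in K_\alpha$ and $U(0)\le y_0\le V(0)$. Let $Y$ be the obstacle solution with datum $y_0$. By symmetry, it suffices to prove that $U\le Y$.

Take the tame test processes $Z_n=y_n+\rho_n$ of Lemma 4.1 for $Y=S(y_0,Y\sigma)$. Put $w=h_\theta'(U-Z_n)$. Since $0\le w\le(U-Z_n)^+$,
$$
y_n\le y_n+w\le y_n\vee(U-\rho_n)\le c1_E.
$$
So (4.2) applies. The terms containing $\phi$ in (3.2) are finite and cancel, leaving
$$
\mathbb E\int_{\mathcal O}h_\theta(U(t)-Z_n(t))\le\frac12\mathbb E|y_0-Z_n(0)|_2^2+\frac{2t}n+\frac12\mathbb E\int_0^t\!\!\int_{\mathcal O}h_\theta''(U-Z_n)|U\sigma-F_n|^2.
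$$
The last integrand vanishes outside $E\cap\{|U|\le c+1\}$, and $U\sigma$ is square integrable on that set. We may therefore let $n\to\infty$:
$$
\mathbb E\int_{\mathcal O}h_\theta(U(t)-Y(t))\le\frac12\mathbb E\int_0^t\!\!\int_E\mu\,h_\theta''(U-Y)(U-Y)^2\le2\theta^2t\int_E\mu .
$$
Dividing by $\theta$ and letting $\theta\to0$ gives $\mathbb E|(U(t)-Y(t))^+|_1=0$. ∎

Let $X$ be a solution, with approximants $U_n,V_n$, and let $U,V$ be as in part 2. Lemma 5.3 gives $U\le V_n$ and $U_n\le V$, so $U\le X\le V$. Taking for $U,V$ the approximants of a second solution shows that the two solutions agree almost everywhere. By right-continuity they are indistinguishable.

**End of the proof.** Outside $\mathcal O_W$, subsolutions are nonpositive and supersolutions are nonnegative. Every solution therefore vanishes there, and by right-continuity so does its datum. This completes part 1.

For part 3, use one sequence of pairs for both data and pass to the limit in the last assertion of Proposition 5.2. Exchanging the data shows that $|X-X^*|_1$ is also a supermartingale. Then (3.3) follows by integrating the maximal inequality. ∎

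## 6. Trace class noise: proof of Theorem 3.3

**Part 1.** The constant pairs $(k,k)$ are now cofinal. So almost surely $X^{(k,k)}(t)\to X(t)$ in $L^1$ for all $t$. For $k\ge\sup|Z|$, Proposition 4.2(3) applies. Lemma 4.3 with $E=\mathcal O$ shows that $X$ satisfies (3.2), even at bounded stopping times.

**Part 2.** Let $Q\subset\mathcal O$ satisfy $\phi(1_Q)<\infty$, so that $E=\mathcal O\setminus Q$ is admissible. Let $x'$ be bounded and zero on $Q$. For $k>|x'|_\infty$, let $X_k$ be the obstacle solution for $\alpha=(k1_E,k1_E)$ with datum $x'$. Put
$$
\delta_k=\frac1{2k}\big(|x'|_2^2+\|X_k\sigma\|_T^2\big).
$$

**Lemma 6.1.** *Suppose that $Y\in\mathcal X$ starts at $x$ and satisfies (3.2) at a stopping time $\tau\le T$, for all $h\in\mathcal H_c$ and all bounded test processes. Then*
$$
\mathbb E|Y(\tau)-X_k(\tau)|_1\le|x-x'|_1+2T\phi(1_Q)+\delta_k.\tag{6.1}
$$

**Proof.** Take $Z_n=y_n+\rho_n$ from Lemma 4.1 for $X_k=S(x',X_k\sigma)$. Put
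$$
w=g_\theta'(Y-Z_n),\qquad u=y_n+w,\qquad v=1_Eu .
$$
Since $|w|\le\theta$, we have $(1+\theta/k)^{-1}v\in K_\alpha$. Use this element in the inequality defining $G_n\in\partial\Phi(y_n)$, and multiply by $1+\theta/k$. As $G_n=0$ on $Q$, we obtain
$$
\langle G_n,w\rangle=\langle G_n,v-y_n\rangle\le\phi(v)-\phi(y_n)+\frac\theta k\langle G_n,y_n\rangle .
$$
On $Q$ we have $|u|\le\theta$. Hence $v=(u^+-\theta1_Q)^+-(u^--\theta1_Q)^+$, and so $\phi(v)\le\phi(u)+2\theta\phi(1_Q)$. Therefore
$$
\langle G_n,w\rangle\le\phi(Z_n+w)-\phi(Z_n)+\frac2n+2\theta\phi(1_Q)+\frac\theta k\langle G_n,y_n\rangle .
$$
Here $\langle G_n,y_n\rangle\ge0$, and Itô's formula for $|Z_n|_2^2$ gives
$$
\mathbb E\int_0^T\langle G_n,y_n\rangle\,dt\le\frac12\mathbb E|Z_n(0)|_2^2+\frac12\|F_n\|_T^2+\frac1n\longrightarrow k\delta_k .
$$
Insert these bounds in (3.2). Since $Y$ is bounded wherever $g_\theta''(Y-Z_n)\neq0$, we may let $n\to\infty$ as in Lemma 5.3. The result is
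$$
\mathbb E\int_{\mathcal O}g_\theta(Y(\tau)-X_k(\tau))\le\theta\big(|x-x'|_1+2T\phi(1_Q)+\delta_k\big)+2\theta^2T|\mu|_1 .
$$
Divide by $\theta$ and let $\theta\to0$. ∎

**Lemma 6.2.** *If $\int_Ee^{a\mu}<\infty$ for some $a>0$, then $\delta_k\to0$.*

**Proof.** Define $h\in\mathcal H$ by $h''(r)=\log(e+|r|)/(e+|r|)$. Then
$$
r^2h''(r)\le|r|\log(e+|r|),\qquad|r|\log^2(e+|r|)\le C(1+h(r)).
$$
Considering separately the cases $a\mu\le2\log(e+|r|)$ and $e+|r|<e^{a\mu/2}$, we obtain
$$
\mu r^2h''(r)\le C_a\big(h(r)+e^{a\mu}\big).
$$
Apply Proposition 4.2(3) with $Z=0$, and then Gronwall's lemma. Both $\sup_{t\le T}\mathbb E\int h(X_k(t))$ and $\mathbb E\int_0^T\!\int_E\mu X_k^2h''(X_k)$ are bounded uniformly in $k$. Since $h''(X_k)\ge h''(k)$, it follows that $\|X_k\sigma\|_T^2\le C/h''(k)=o(k)$. ∎

Under (U), the right-hand side of (6.1) can be made smaller than any $\varepsilon>0$ by choosing $Q$, then $x'$, then $k$. These choices do not depend on $Y$ or $\tau$. Taking $\tau=t$ shows that any two entropy solutions starting at $x$ coincide.

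For $Y=X$, let $\tau$ be the minimum of $T$ and the first time that $|X-X_k|_1$ exceeds $r$. Right-continuity and (6.1) give
$$
\mathbb P\big[\sup_{t\le T}|X-X_k|_1>r\big]\le\varepsilon/r .
$$
So $X$ is a uniform limit in probability of continuous processes, and is itself continuous.

For the residual statement, take $Q=\emptyset$ and let $x'$ range over a countable $L^1$-dense set of bounded functions. Given $x'$ and $T,n\in\mathbb N$, consider the set of $\sigma$ for which $\delta_k<1/n$ for some $k$. It is open by Proposition 4.2(1). It is dense because, by Lemma 6.2, it contains every bounded $\sigma$. The preceding argument applies on the intersection of these countably many sets.

**Part 3.** If $\mu$ is bounded, (4.1) and Lemma 4.1 without obstacles give a unique $Y\in\mathcal C_T$ with $Y=S(x,Y\sigma)$. The proof of Proposition 4.2(3), now without a penalization term, gives (3.2) for all $h\in\mathcal H$ and all test processes. By part 2, $Y=X$.

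The Lipschitz estimate follows from (4.1) and Gronwall's lemma. As in Proposition 4.2(2), $X$ is the limit of the solutions of $dY_\lambda+A_\lambda Y_\lambda\,dt=Y_\lambda\sigma\,d\beta$. By Itô's formula, the drift of $|Y_\lambda|_2^p$ is at most $\frac{p(p-1)}2|\mu|_\infty|Y_\lambda|_2^p$. Localization and Fatou's lemma give the moment bound.

Finally, suppose that $Y'\in\mathcal C_T$ starts at $x$ and satisfies (3.2) for $h(r)=r^2/2$. Test with the processes $Z_n$ associated with $S(x,Y'\sigma)$, use (4.2), and let $n\to\infty$. This gives $Y'=S(x,Y'\sigma)$, so $Y'=X$.

**Part 4.** Let $B\subset\mathcal O$ be a measurable set on which $\mu$ is bounded, and put $\Gamma(s)=1_Be^{W(s)-\mu s/2}$. Then $d\Gamma=\Gamma\sigma\,d\beta$, and $\Gamma$ is a square integrable martingale in $L^2(\mathcal O,(1+\mu)d\xi)$.

In that space, project $\Gamma$ onto increasing finite-dimensional subspaces of $C_c^\infty(\mathcal O)$ with dense union, and stop it when its norm reaches $n$. This gives bounded test processes $Z_n$ with
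$$
G_n=0,\qquad Z_n\to\Gamma\ \text{in }\mathcal C_t,\qquad\|Z_n\sigma-F_n\|_t\to0 .
$$
Write the solution with datum $R1_B$ as $RX_R$. Apply (3.2) to it with $g_{R\theta}$ and $RZ_n$, and divide by $R^2$. Since $g_{R\theta}(Rr)=R^2g_\theta(r)$,
$$
\begin{aligned}
\mathbb E\int_{\mathcal O}g_\theta(X_R(t)-Z_n(t))\le{}&\int_{\mathcal O}g_\theta(1_B-Z_n(0))+\frac1R\mathbb E\int_0^t\phi(Z_n)\,ds\\
&+4\theta^2t|\mu|_1+\|Z_n\sigma-F_n\|_t^2 .
\end{aligned}
$$
Divide by $\theta$. Let $R\to\infty$, then $n\to\infty$, then $\theta\to0$. By (2.1), $X_R(t)\to\Gamma(t)$ in $L^1(\Omega\times\mathcal O)$. The assumed estimate and Fatou's lemma yield
$$
\int_Be^{p(p-1)\mu t/2}\,d\xi=\mathbb E|\Gamma(t)|_p^p\le C|B| .
$$
As $B$ was arbitrary, $\mu$ is bounded. ∎

## 7. Nonexistence of distributional solutions

The necessity in Theorem 3.2(1) was a direct consequence of Definition 3.1. We now show that the same condition is forced by the equation itself, for processes with the path regularity of [5].

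**Proposition 7.1.** *Let $\sigma_k\in L^2_{\rm loc}(\mathcal O)$. Let $X$ be adapted and continuous in $H$, with $\int_0^T\phi(X)\,dt<\infty$ a.s. Suppose that there is a progressively measurable vector field $z$ with $|z|\le1$ such that, for every $\varphi\in C_c^\infty(\mathcal O)$,*
$$
\langle X(t),\varphi\rangle=\langle x,\varphi\rangle-\int_0^t\!\!\int_{\mathcal O}z\cdot\nabla\varphi+\sum_k\int_0^t\langle X,\sigma_k\varphi\rangle\,d\beta_k,
$$
*where $\sum_k\int_0^T\langle X,\sigma_k\varphi\rangle^2dt<\infty$ a.s. Then $x=0$ a.e. outside $\mathcal O_W$.*

**Proof.** Let $R>|x|_2^2$. Let $\tau$ be the minimum of $T$ and the first time that $|X(t)|_2^2+\int_0^t\phi(X)\,ds$ reaches $R$. Fix $\zeta\in C_c^\infty(\mathcal O)$ with $0\le\zeta\le1$, and denote spatial mollification by a subscript $\varepsilon$.

For $\xi\in\operatorname{supp}\zeta$ and small $\varepsilon$, the process $X_\varepsilon(\cdot,\xi)$ and its drift $\operatorname{div}z_\varepsilon$ are bounded on $[0,\tau]$. Hence so is its martingale part. Apply Itô's formula to $X_\varepsilon^2$ and integrate against $\zeta$:
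$$
\mathbb E\int_0^\tau\!\!\int\zeta\sum_k\big((X\sigma_k)_\varepsilon\big)^2\le R+2\,\mathbb E\int_0^\tau|\nabla(\zeta X_\varepsilon)|_1\,ds\le3R+2T\sqrt R\,|\nabla\zeta|_2 .
$$
By Fatou's lemma, $\mathbb E\int_0^\tau\!\int\zeta\mu X^2<\infty$.

Thus, for almost every $(t,\omega)$, the function $u=X(t,\omega)$ satisfies $\phi(u)<\infty$ and $\mu u^2\in L^1_{\rm loc}$. By the coarea formula, $\{|u|>s\}\cap B$ is admissible for almost every $s>0$ and every ball $B\Subset\mathcal O$. So $u=0$ outside $\mathcal O_W$. Continuity at $t=0$ gives the claim. ∎

## 8. Appendix: proof of Lemma 4.1

We adapt the interior point estimate used by Răşcanu [13] for evolution equations with singular inputs.

Let $D=\{P_\alpha v:v\in C_c^\infty(\mathcal O)\}$. Its elements are bounded and vanish outside $E_\alpha$. They have finite $\Phi$, because the barriers lie in $BV_{\rm loc}$. The set $D$ is dense in $K_\alpha$, so its span is dense in $L^2(E_\alpha)$.

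Fix $n$. Choose $x_n\in D$ and a space $H_n$ spanned by finitely many elements of $D$, with orthogonal projection $\pi$, such that
$$
|x-x_n|_2+\|F-\pi F\|_T\le1/n .
$$
The convex hull of $0$ and the spanning elements contains a ball of $H_n$, with centre $u_0$ and radius $r>0$. On this ball $\Phi$ is bounded by some $C_0$. Let $\Psi$ be $\Phi$ or $\Phi_\lambda$, and let $\eta\in\partial\Psi(y)$. Since $0\le\Psi\le\Phi$, testing the subgradient inequality on the ball gives
$$
r|\pi\eta|_2\le C_0+\langle\eta,y-u_0\rangle.\tag{8.1}
$$
Set
$$
C_1=r^{-1}\big(2C_0T+|x-u_0|_2^2+|x_n-u_0|_2^2+\|F\|_T^2\big).
$$
Choose $\varepsilon\in(0,r/2)$ so small that $\varepsilon C_1\le1/n$, and that $|v|_\infty+\phi(v)\le1/n$ for all $v\in H_n$ with $|v|_2\le\varepsilon$.

*Construction of $Z_n$.* Let $M(t)=\int_0^t\pi F\,d\beta$. The solution of $d\rho=-\delta^{-1}\rho\,dt+dM$, $\rho(0)=0$, is
$$
\rho(t)=M(t)-\delta^{-1}\int_0^te^{-(t-s)/\delta}M(s)\,ds .
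$$
As $\delta\to0$, it tends to zero uniformly on $[0,T]$, almost surely. Let $\tau$ be the first time that $|\rho|_2=\varepsilon$. Fix $\delta$ so small that $F_n=1_{[0,\tau]}\pi F$ satisfies $\|F_n-\pi F\|_T\le1/n$.

Define $\rho_n$ and, by (B), $y_n$ through
$$
d\rho_n=-\delta^{-1}\rho_n\,dt+F_n\,d\beta,\quad\rho_n(0)=0,\qquad\quad y_n'+\partial\Phi(y_n)\ni\delta^{-1}\rho_n,\quad y_n(0)=x_n .
$$
The process $\rho_n$ is $H_n$-valued and decays after $\tau$, so $|\rho_n|_2\le\varepsilon$ at all times. The process $y_n$ is adapted. By (B), $\int_0^T|y_n'|_2^2\,dt$ and $\sup_t\Phi(y_n)$ are bounded by deterministic constants.

Put $G_n=\delta^{-1}\rho_n-y_n'$. It belongs to $\partial\Phi(y_n)$ and vanishes outside $E_\alpha$. Then $Z_n=y_n+\rho_n$ is a test process with coefficients $G_n,F_n$.

Write $X_\lambda=S_\lambda(x,F)$. Apply Itô's formula to $|Z_n-u_0|_2^2$ and to $|X_\lambda-u_0|_2^2$. Using (8.1) and $|\langle G_n,\rho_n\rangle|\le\frac r2|\pi G_n|_2$, we get
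$$
\mathbb E\int_0^T|\pi G_n|_2\,dt\le C_1,\qquad\mathbb E\int_0^T|\pi\nabla\Phi_\lambda(X_\lambda)|_2\,dt\le C_1 .
$$
Consequently,
$$
\mathbb E\int_0^T|\langle G_n,\rho_n\rangle|\,dt\le\frac1n,\qquad\mathbb E\int_0^T|\langle\nabla\Phi_\lambda(X_\lambda),\rho_n\rangle|\,dt\le\frac1n.\tag{8.2}
$$

*Convergence.* Let a star denote the convex conjugate. By convexity and $\Phi_\lambda\le\Phi$,
$$
\begin{aligned}
-\langle\nabla\Phi_\lambda(X_\lambda)-G_n,X_\lambda-y_n\rangle&\le\Phi(y_n)-\Phi_\lambda(X_\lambda)+\langle G_n,X_\lambda-y_n\rangle\\
&\le\Phi_\lambda^*(G_n)-\Phi^*(G_n).
\end{aligned}
$$
Itô's formula, (8.2) and the Burkholder–Davis–Gundy inequality give, with an absolute constant $C$,
$$
\mathbb E\sup_{t\le T}|X_\lambda-Z_n|_2^2\le\frac Cn+C\,\mathbb E\int_0^T\big(\Phi_\lambda^*(G_n)-\Phi^*(G_n)\big)dt.\tag{8.3}
$$
We claim that the last term vanishes as $\lambda\to0$. Without obstacles this is clear, since $\phi_\lambda^*=\phi^*+\frac\lambda2|\cdot|_2^2$.

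With obstacles, $K_\alpha$ is bounded, and $\Phi_\lambda\ge\frac12\operatorname{dist}(\cdot,K_\alpha)^2$ for $\lambda\le1$. Hence $0\le\Phi_\lambda^*(\eta)\le C_\alpha(1+|\eta|_2^2)$, and for fixed $\eta$ the maximizers defining $\Phi_\lambda^*(\eta)$ stay bounded. If $u$ is a weak cluster point of these maximizers, then
$$
\lim_{\lambda\to0}\Phi_\lambda^*(\eta)\le\langle\eta,u\rangle-\Phi_\nu(u)\qquad\text{for every }\nu>0.
$$
Letting $\nu\to0$ shows that $\Phi_\lambda^*(\eta)\downarrow\Phi^*(\eta)$. The claim follows by dominated convergence.

By (8.3), $\limsup_{\lambda\to0}\mathbb E\sup_t|X_\lambda-Z_n|_2^2\le C/n$ for every $n$. So $(X_\lambda)$ is Cauchy in $\mathcal C_T$, and $Z_n$ converges to the same limit. This limit is $K_\alpha$-valued, because $y_n\in K_\alpha$ and we may also require $\varepsilon\le1/n$. ∎
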